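\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Parabolic systems with linear growth]{Partial gradient regularity for parabolic systems with linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $BV$-solutions $u:\Omega\times(0,T)\to\R^N$, $\Omega\subset\R^n$, of the system
\[
\partial_tu-\dv DF(Du)=0
\]
for an arbitrary convex integrand $F$ of linear growth. We prove that $Du$ is H\"older continuous near almost every point at which its absolutely continuous part satisfies the Legendre--Hadamard condition. For $n\ge3$ we assume that $u(t)\in L^s_\loc$ for some $s>n$, and we show that the result is false for every $s<n$. This is the parabolic counterpart, in all dimensions, of the theorem of Anzellotti and Giaquinta. In particular, the vectorial total variation flow with bounded data is smooth near almost every point at which the gradient has rank at least two.
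\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the interior regularity of maps $u:\Omega_T\to\R^N$ solving
\begin{equation}\label{sys}
\partial_tu-\dv DF(Du)=0\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$ is open, $n,N\ge1$, and $F:\R^{Nn}\to\R$ is convex with linear growth. Typical integrands are $\sqrt{1+|\xi|^2}$, the total variation integrand $|\xi|$, and the integrand of antiplanar shear in plasticity, which is quadratic near the origin and grows linearly outside a ball. In general the spatial derivative of a solution is only a measure. We show that it is nevertheless a H\"older continuous function near almost every point at which the system is parabolic. Neither a radial structure nor a quantitative lower bound for $D^2F$ is required.

We first recall the stationary theory. Vectorial minimizers can be singular even for smooth, uniformly convex integrands, see for instance \cite{MS}, so that partial regularity is the natural goal. For convex integrands of linear growth it was established by Anzellotti and Giaquinta \cite{AG}: a $BV$-minimizer is of class $C^{1,\alpha}$ near every Lebesgue point of its derivative at which $D^2F$ exists continuously and is positive definite. A version for an image restoration functional is given in \cite{CRTW}. Gmeineder and Kristensen \cite{GK} treated strongly quasiconvex integrands, and \cite{ILR} contains a recent extension to more general differential operators.

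For the evolutionary problem, existence and uniqueness are well understood \cite{LT,HZ,ACM,GM}. There are also a continuity criterion for the scalar total variation flow \cite{DGK} and Lipschitz estimates for vectorial total variation flows with Lipschitz data \cite{GLM}. Partial regularity for general parabolic systems with $p$-growth was obtained by caloric approximation in \cite{DM,DMS,Sch,BDM}, always for $p>\frac{2n}{n+2}$ and $p>1$. Below the first threshold even boundedness and higher integrability require additional integrability of the solution \cite{DB,BDGL}. For linear growth, the closest result known to us is the partial regularity theorem of Hardt and Tonegawa \cite{HT}, which concerns scalar equations in one and two space dimensions. To our knowledge, the problem has remained open for systems and in higher dimensions.

We solve it for all $n$ and $N$. For $n\le2$ there is no additional hypothesis. For $n\ge3$ we need $u(t)\in L^s_\loc$ with $s>n$. This threshold cannot be lowered, but we do not decide the borderline case $s=n$. Since we only ask for the Legendre--Hadamard condition, the theorem also covers the vectorial total variation flow, whose integrand has a degenerate Hessian at every point.

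\section{Assumptions and results}

We assume throughout that $F:\R^{Nn}\to\R$ is convex and satisfies
\begin{equation}\label{growth}
\nu|\xi|-L\le F(\xi)\le L(1+|\xi|)
\end{equation}
with $0<\nu\le L$. Then $F$ is $L$-Lipschitz, and its conjugate satisfies $F^*\ge-L$ and $F^*(\tau)=\infty$ for $|\tau|>L$. The \textbf{elliptic set} $\U$ is the open set of all $A\in\R^{Nn}$ such that $F$ is of class $C^2$ near $A$ and
\begin{equation}\label{LH}
D^2F(A)(a\otimes k,a\otimes k)>0\qquad\text{for all }a\in\R^N\setminus\{0\},\ k\in\R^n\setminus\{0\}.
\end{equation}
Convex functions of measures are defined as usual by means of the recession function \cite{AFP}, and functions are identified with their multiples of Lebesgue measure. We write $\nabla u$ for the density of the absolutely continuous part of $Du$. For $v\in L^2_\loc$ and $\tau\in L^\infty$ with $\dv\tau\in L^2_\loc$, Anzellotti's pairing \cite{An} is the distribution
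\begin{equation}\label{pair}
\langle(\tau,Dv),\phi\rangle=-\int\phi\,v\cdot\dv\tau\,dx-\int\tau\cdot(v\otimes D\phi)\,dx .
\end{equation}
By a \textbf{solution} of \eqref{sys} we mean a map $u$ with the following properties. We have $u,\partial_tu\in L^2_\loc(\Omega_T,\R^N)$, and $t\mapsto|Du(t)|(B)$ is locally integrable for every ball $B\Subset\Omega$. Moreover, there is $\sigma\in L^\infty(\Omega_T,\R^{Nn})$ with $\partial_tu=\dv\sigma$ such that, for almost every $t$, $F^*(\sigma(t))\in L^1_\loc$ and
\begin{equation}\label{fenchel}
(\sigma(t),Du(t))=F(Du(t))+F^*(\sigma(t))\qquad\text{in }\Omega.
\end{equation}
This is the usual way of expressing $\sigma\in\partial F(Du)$ in $BV$, cf.\ \cite{ACM,GM}. The \textbf{regular set} $Q_0$ is the open set of all points of $\Omega_T$ near which $Du$ is a H\"older continuous function with values in $\U$.

\begin{Theo}[Partial regularity]\label{T1}
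Let $u$ be a solution of \eqref{sys}. If $n\ge3$, assume that there is $s>n$ such that $u(t)\in L^s_\loc(\Omega,\R^N)$ for almost every $t$. Then
\[
\nabla u\notin\U\qquad\text{almost everywhere in }\Omega_T\setminus Q_0 .
\]
In particular, $|\Omega_T\setminus Q_0|=0$ if $\U=\R^{Nn}$.
\end{Theo}

\begin{remark}\label{R1}
In $Q_0$ the difference quotients of $u$ solve linear parabolic systems with continuous coefficients satisfying \eqref{LH}. The linear theory therefore gives $Du\in C^{\alpha,\alpha/2}_\loc(Q_0)$ for every $\alpha<1$, and $u\in C^\infty(Q_0)$ if $F\in C^\infty(\U)$.
\end{remark}

Regular points can be detected by looking at a single mollification of $u$. Fix a radial $\rho\in C_0^\infty(B_1)$ with $\rho\ge0$, $\int\rho=1$ and $\rho>0$ on $\overline B_{1/2}$. Let $\rho_r=r^{-n}\rho(\cdot/r)$, and let $S_r$ denote convolution with $\rho_r$ in the space variable.

\begin{Theo}[Regularity criterion]\label{T2}
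Let $A\in\U$, $n<s<\infty$, $b=1-\frac ns$, $\gamma\in(0,\frac12]$ and $K\ge1$. There are $\delta_*,\eps_*>0$, depending only on these data and on $n,N,F$, with the following property. Let $u$ be a solution, $\eps\le\eps_*$, $B=B_{3\eps^{1-\gamma}}(x_0)$, $t_1<t_*<t_2\le t_1+1$ and $B\times(t_1,t_2)\Subset\Omega_T$. Assume that
\begin{gather}
\sup_{t_1<t<t_2}\int_B|u(t)|^2dx+\int_{t_1}^{t_2}|Du(t)|(B)\,dt\le K,\label{H1}\\
|DS_\eps u-A|+\eps|D^2S_\eps u|\le\delta_*\qquad\text{in }B_{2\eps^{1-\gamma}}(x_0)\times(t_1,t_2),\label{H2}\\
|J\cap(t_1,t_*)|\ge\eps^{b/3},\qquad\text{where }J=\{t:\|u(t)\|_{L^s(B)}\le K\}.\label{H3}
\end{gather}
Then $B_{\eps^{1-\gamma}/2}(x_0)\times(t_*,t_2)\subset Q_0$.
\end{Theo}

For a bounded Lipschitz domain $\Omega$, let $\mathcal F(v)=\int_\Omega F(Dv)$ if $v\in BV\cap L^2(\Omega,\R^N)$, and $\mathcal F=\infty$ elsewhere in $L^2$. Every $u_0\in L^2$ is the initial value of a unique $L^2$-gradient flow of $\mathcal F$, see \cite{Br}.

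\begin{Theo}[Gradient flows and sharpness]\label{T3}
Let $u$ be this gradient flow.
\begin{enumerate}
\item[(a)] The map $u$ is a solution of \eqref{sys}.
\item[(b)] Suppose that $F(P\xi)\le F(\xi)$ for all $\xi$ and all symmetric $N\times N$ matrices $0\le P\le I$. Then $\|u(t)\|_{L^s}\le\|u_0\|_{L^s}$ for $2\le s<\infty$. Hence Theorem \ref{T1} applies whenever $u_0\in L^s$ for some $s>n$.
\item[(c)] If $n\ge3$, there is $u_0\in\bigcap_{s<n}L^s$ such that, for every $F$ and every $t>0$, the map $u(t)$ is unbounded on every ball. In particular $Q_0=\emptyset$.
\end{enumerate}
\end{Theo}

For $F(\xi)=\sqrt{1+|\xi|^2}$ we have $\U=\R^{Nn}$, so (b) and (c) show that Theorem \ref{T1} fails for every $s<n$. For $F(\xi)=|\xi|$ and $A\ne0$, the kernel of $D^2F(A)$ is $\R A$, so that $\U=\{\rank A\ge2\}$. Theorems \ref{T1} and \ref{T3} and Remark \ref{R1} thus contain the following result.

\begin{Theo}[Vectorial total variation flow]\label{T4}
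Let $u$ be the gradient flow of $\int_\Omega|Du|$ with $u_0\in L^2(\Omega,\R^N)$. If $n\ge3$, let $u_0\in L^s$ for some $s>n$. Then there is an open set $Q_0$ in which $u$ is smooth and $\rank Du\ge2$, while $\rank\nabla u\le1$ almost everywhere outside $Q_0$.
\end{Theo}

\begin{remark}
Points of rank one cannot be included in Theorem \ref{T1}. For every increasing function $h$, the map $h(x_1)e_1$ is a stationary solution for $F(\xi)=|\xi|$, with $\sigma=e_1\otimes e_1$.
\end{remark}

\subsection{Strategy of proof}

The following heuristics explain why the usual excess decay on parabolic cylinders is not available. The flux $\sigma$ is bounded, so a spike of height $h$ and width $r$ survives for a time of order $hr$. A very thin spike is invisible to the excess at a given scale $\eps$, and yet it may live much longer than $\eps^2$. If $u(t)\in L^s$, however, spikes of width less than $\eps$ die within a time of order $\eps^{b}$, where $b=1-\frac ns$. We therefore work on \textbf{long cylinders}, whose height is a small power of $\eps$.

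On such a cylinder we compare $u$ with the solution $v$ of a regularized system containing the feedback term $\eps^{-2}S_\eps^2(u-v)$. This device is known as nudging, and we borrow it from the work of Azouani, Olson and Titi \cite{AOT} on data assimilation. The feedback damps the low frequencies of $u-v$, and the diffusion damps the high frequencies, spikes included. As a result $u-v$ becomes exponentially small. Then $u$ inherits the regularity of $v$ at the next scale, and an iteration proves Theorem \ref{T2}.

It remains to verify \eqref{H2} above almost every point. Lebesgue's theorem does not suffice, because the bound is needed at every time of a long interval. We join a good initial time to an arbitrary later time by a chain of logarithmically many well-chosen times. Along this chain we control the energy by induction over the spatial scales.

\subsection{Plan of the paper}

Section \ref{SPre} collects the preliminaries. Section \ref{SGar} contains a G\aa rding inequality and a decay estimate valid for arbitrary $BV$-maps. The nudged system is studied in Section \ref{SNud}, where Theorem \ref{T2} is proved. Section \ref{SFlat} establishes flatness on long cylinders, and Section \ref{SFin} completes the proofs of Theorems \ref{T1} and \ref{T3}.

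\section{Notation and preliminaries}\label{SPre}

\subsection{Notation}

Constants $C,c>0$ may depend on $n,N,F,s$ and the matrix $A\in\U$ under consideration. Further dependencies are shown as subscripts. We write $(z)_B=\fint_Bz$ for mean values and $\fint_B\mu=\mu(B)/|B|$ for measures. We set $f=\partial_tu$ and use the representative of $u$ that is continuous in time with values in $L^2_\loc$. A time $t$ is \emph{admissible} if $u(t)\in BV_\loc$, $f(t)=\dv\sigma(t)\in L^2_\loc$ and \eqref{fenchel} holds. Almost every time is admissible. Since $|\sigma|\le L$, we have
\begin{equation}\label{lip}
|\partial_tD^iS_ru|\le C_i\,r^{-1-i}\qquad\text{for }i\ge0 .
\end{equation}

\subsection{The $V$-function}

The convex function $V(\xi)=\sqrt{1+|\xi|^2}-1$ is comparable to $\min\{|\xi|,|\xi|^2\}$. It satisfies
\begin{gather}
V(\xi+\zeta)\le2V(\xi)+2V(\zeta),\qquad V(\lambda\xi)\le\max\{\lambda,\lambda^2\}V(\xi)\quad(\lambda\ge0),\notag\\
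|\zeta||\xi|\le C_M\big(|\zeta|^2+V(\xi)\big)\qquad\text{if }|\zeta|\le M.\label{young}
\end{gather}
Jensen's inequality gives $V(\int k\,d\mu)\le\max\{1,\|k\|_{L^1}\}\int|k|\,V(\mu)$ for continuous kernels $k$. Likewise $\fint_B|\mu|\le C(e+e^{1/2})$ with $e=\fint_BV(\mu)$. For $z\in BV_\loc$ and weights $\phi\ge0$, it also gives
\begin{equation}\label{moll}
\int\phi\,V\Big(\frac{z-S_rz}r\Big)dx\le\int\Big(\sup_{B_r(x)}\phi\Big)\,V(Dz).
\end{equation}
Finally, on a ball $B$ of radius $r$ we have $|z(x)-(z)_B|\le C\int_B|x-x'|^{1-n}\,d|Dz|(x')$. The inequalities of Jensen and Minkowski then show that for $n<s<\infty$ and $s'=\frac s{s-1}$,
\begin{equation}\label{poin}
\Big(\fint_BV\Big(\frac{z-(z)_B}r\Big)^{s'}dx\Big)^{1/s'}\le C\fint_BV(Dz).
\end{equation}

\subsection{Consequences of convexity}

\begin{Lem}\label{LFen}
Let $v\in BV_\loc\cap L^2_\loc$ and $\tau\in L^\infty$, with $\dv\tau\in L^2_\loc$ and $F^*(\tau)\in L^1_\loc$. Then
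\[
F(Dv)+F^*(\tau)-(\tau,Dv)\ \ge\ F(\nabla v)+F^*(\tau)-\tau\cdot\nabla v\ \ge\ 0 .
\]
\end{Lem}

\begin{proof}
Multiply the nonnegative function $F(DS_rv)+F^*(\tau)-\tau\cdot DS_rv$ by a test function $\phi\ge0$ and integrate. As $r\downarrow0$, we have $DS_rv\to\nabla v$ almost everywhere and $\int\phi\,\tau\cdot DS_rv\,dx\to\langle(\tau,Dv),\phi\rangle$. Since $F(DS_rv)\le S_r(F(Dv))$, Fatou's lemma gives the claim.
\end{proof}

In particular, $\sigma\in\partial F(\nabla u)$ almost everywhere at admissible times. For $\Xi\in\U$ we define
\[
G_\Xi(\xi)=F(\Xi+\xi)-F(\Xi)-DF(\Xi)\cdot\xi\ge0 .
\]
The same formula defines $G_\Xi(\mu)$ for a measure $\mu$ and a continuous field $\Xi$. Suppose that $v\in C^1\cap W^{2,2}$ and that $\Xi=Dv$ takes its values in $\U$. Then \eqref{fenchel} and $F^*(\sigma)\ge\sigma\cdot\Xi-F(\Xi)$ yield
\begin{equation}\label{mono}
\big(\sigma-DF(\Xi),D(u-v)\big)\ge G_\Xi\big(D(u-v)\big).
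\end{equation}

\subsection{Consequences of ellipticity}

Fix $A\in\U$, put $\mathcal B=D^2F(A)\ge0$, and let $\Pi$ be the orthogonal projection onto $(\ker\mathcal B)^\perp$. By \eqref{LH}, $|\Pi(a\otimes k)|\ge c|a||k|$. Choose $\delta_0\in(0,1)$ such that $\overline B_{2\delta_0}(A)\subset\U$ and $|DF-DF(A)|\le\frac\nu2$ on this ball. For $|\Xi-A|\le\delta_0$, the local $C^2$-bound and \eqref{growth} give
\begin{gather}
G_\Xi(\xi)\le CV(\xi),\qquad|\tau-DF(\Xi)|\le C\min\{1,|\xi|\}\quad\text{for }\tau\in\partial F(\Xi+\xi),\label{upper}\\
\tfrac\nu2|\xi|\le G_\Xi(\xi)+DF(A)\cdot\xi+C.\label{lower}
\end{gather}

\begin{Lem}\label{LPi}
For every $\omega\in(0,1)$ there is $\delta\in(0,\delta_0]$ such that for $|\Xi-A|\le\delta$ and all $\xi$,
\[
V(\Pi\xi)\le C_\omega G_\Xi(\xi)+\omega V(\xi).
\]
\end{Lem}

\begin{proof}
If $|\Pi\xi|\le\omega|\xi|$, then $V(\Pi\xi)\le\omega V(\xi)$. Otherwise $\mathcal B(\xi,\xi)\ge c\omega^2|\xi|^2$. Choose $\delta$ such that $|D^2F-\mathcal B|\le\frac12c\omega^2$ on $B_{2\delta}(A)$. Taylor's formula for $|\xi|\le\delta$, and convexity along rays for $|\xi|>\delta$, give $G_\Xi(\xi)\ge\frac14c\omega^2\min\{|\xi|^2,\delta|\xi|\}$.
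\end{proof}

\section{G\aa rding inequality and excess decay}\label{SGar}

No equation is used in this section. The first lemma says that convexity and \eqref{LH} imply a local form of the strong quasiconvexity condition of \cite{GK}.

\begin{Lem}\label{LGar}
After decreasing $\delta_0$, the following holds. For every continuous field $\Xi$ with $|\Xi-A|\le\delta_0$ and every $z\in BV(B_{2r},\R^N)$,
\begin{equation}\label{gar}
\int_{B_r}V(Dz)\le C\int_{B_{2r}}G_\Xi(Dz)+C\int_{B_{2r}}V\Big(\frac zr\Big)dx .
\end{equation}
\end{Lem}

\begin{proof}
Let first $\varphi\in C_0^\infty(B_{2r},\R^N)$, $h=\Pi D\varphi$ and $I=\int V(h)\,dx$. The matrix $\mathsf M(k)$ defined by $\mathsf M(k)a=(\Pi(a\otimes k))k$ is positive definite for $k\ne0$. Therefore $D\varphi=\mathcal Th$, where $\mathcal T$ is the Fourier multiplier $\hat h\mapsto(\mathsf M(k)^{-1}\hat hk)\otimes k$. Its symbol is smooth and homogeneous of degree zero.

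Apply the Calder\'on--Zygmund decomposition \cite[Ch.~II]{St} at height one to $h\mathbf 1_{\{|h|>1\}}$, and add $h\mathbf 1_{\{|h|\le1\}}$ to the good part. We obtain $h=h_1+h_2$ with $h_2\in L^1\cap L^2$, and a set $O$, such that
\[
\|h_1\|_{L^2}^2+|O|+\int_{\R^n\setminus O}|\mathcal Th_2|\,dx\le CI,\qquad\int h_2\,dx=0 .
\]
Hence $\int_{\R^n\setminus O}V(D\varphi)\,dx\le CI$. The function $\mathcal Th_2$ is integrable, and its Fourier transform is bounded by $C|\hat h_2|$, so its integral vanishes. It follows that
\[
\Big|\int_OD\varphi\,dx\Big|\le|O|^{1/2}\|\mathcal Th_1\|_{L^2}+\Big|\int_{\R^n\setminus O}\mathcal Th_2\,dx\Big|\le CI .
\]
Integrating \eqref{lower} over $O$, we arrive at $\int V(D\varphi)\le C\int G_\Xi(D\varphi)+C_1I$. Lemma \ref{LPi} with $\omega\le1/(2C_1)$ allows us to absorb the last term, so that
\[
\int V(D\varphi)\,dx\le C\int G_\Xi(D\varphi)\,dx .
\]

For smooth $z$ take $\varphi=\frac12\eta z$, with a standard cut-off function $\eta$ between $B_r$ and $B_{3r/2}$. By convexity and \eqref{upper}, $G_\Xi(D\varphi)\le\frac12G_\Xi(Dz)+CV(z/r)$, and \eqref{gar} follows. For general $z$, apply this to $S_\lambda z$ and let $\lambda\downarrow0$. The left-hand side is lower semicontinuous. On the right-hand side we use $F(\Xi+DS_\lambda z)\le S_\lambda(F(\Xi+Dz))+L|\Xi-S_\lambda\Xi|$.
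\end{proof}

For a $BV$-map $u$ defined near a point $x_0$, which we take to be the origin, we set
\begin{equation}\label{defe}
\begin{aligned}
e_r&=\fint_{B_r}V(Du-A),& g_r&=\int\rho_r\,G_A(Du-A),\\
\tilde e_r&=\fint_{B_r}V(Du-A_r),& A_r&=\int\rho_r\,dDu .
\end{aligned}
\end{equation}
Thus $e_r$ is the \textbf{excess} and $g_r$ the \textbf{relative energy}. We have $g_r\le Ce_r$, and $\tilde e_r\le C\fint_{B_r}V(Du-P)$ for every matrix $P$. If $A_r\in\U$, then
\begin{equation}\label{recenter}
\int\rho_r\,G_{A_r}(Du-A_r)=g_r-G_A(A_r-A)\le g_r .
\end{equation}
Since $\mathcal B$ may be degenerate, $g_r$ does not control $e_r$ at a single scale. It does so across scales.

\begin{Lem}\label{LDec}
There are $\theta\in(0,\frac1{32}]$ and $\delta_1>0$ with the following properties.
\begin{enumerate}
\item[(i)] Let $r_j=\theta^jr_0$ and $\Sigma_i=e_{r_0}^{1/2}+\sum_{j<i}g_{r_j}^{1/2}$. If $\Sigma_i\le\delta_1$, then $e_{r_i}^{1/2}\le C\Sigma_i$.
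\item[(ii)] If $e_r\to0$ and $g_r=O(r^{\kappa_0})$ as $r\downarrow0$ for some $\kappa_0>0$, then $e_r=O(r^{\kappa_1})$ for some $\kappa_1>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We claim that if $|A_r-A|$ and $\tilde e_r$ are sufficiently small, then
\begin{equation}\label{onestep}
\tilde e_{\theta r}^{1/2}\le\tfrac12\tilde e_r^{1/2}+Cg_r^{1/2},\qquad|A_{\theta r}-A_r|\le C\tilde e_r^{1/2}.
\end{equation}
The second inequality is immediate once $\theta$ is fixed. To prove the first, let $r=1$, $e=\tilde e_1\le1$ and $z=u-A_1x$. We have $|A_{4\theta}-A|\le\delta_0$ if the smallness is chosen in terms of $\theta$. For every affine map $l$, an integration by parts and Jensen's inequality give
\[
V(A_{4\theta}-A_1-Dl)\le C\fint_{B_{4\theta}}V\Big(\frac{z-l}\theta\Big)dx .
\]
We apply \eqref{gar} on $B_{2\theta}$ with $\Xi=A_{4\theta}$ to the map $u-l(0)-A_{4\theta}x$. Using \eqref{recenter} and $g_{4\theta}\le C_\theta g_1$, we find
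\begin{equation}\label{cacc}
\tilde e_\theta\le C_\theta g_1+C\fint_{B_{4\theta}}V\Big(\frac{z-l}\theta\Big)dx .
\end{equation}

Put $\Gamma=\int_{B_{1/2}}V(\Pi Dz)\le Ce$. If $|A_1-A|$ is small in terms of $\omega$, then Lemma \ref{LPi} and \eqref{recenter} give $\Gamma\le C_\omega g_1+C\omega e$. Let $\lambda=\theta^{n+3}$. The operator $\dv\Pi D$ is elliptic with constant coefficients, so interior estimates yield
\[
\sup_{B_{1/8}}|D^2S_\lambda z|\le C\|DS_\lambda z\|_{L^1(B_{1/4})}+C\|S_\lambda(\Pi Dz)\|_{C^2(B_{1/4})}\le Ce^{1/2}+C_\theta\Gamma^{1/2}.
\]
Let $l$ be the first order Taylor polynomial of $S_\lambda z$ at the origin. By \eqref{moll},
\[
\fint_{B_{4\theta}}V\Big(\frac{z-l}\theta\Big)dx\le C\theta^{-n}\frac\lambda\theta\,e+C\theta^2e+C_\theta\Gamma\le(C\theta^2+C_\theta\omega)e+C_{\theta,\omega}g_1 .
\]
We insert this in \eqref{cacc} and choose first $\theta$ and then $\omega$. This proves \eqref{onestep}.

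Under the assumption of (i), induction on \eqref{onestep} gives $\sum_{j\le i}\tilde e_{r_j}^{1/2}+|A_{r_i}-A|\le C\Sigma_i$. For small $\delta_1$ the same bound preserves the smallness needed at each step. Since $e_r\le C\tilde e_r+C|A_r-A|^2$, (i) follows. In case (ii), \eqref{onestep} holds for all small $r$, so $\tilde e_{r_j}$ decays geometrically. Because $A_r\to A$, so does $|A_{r_j}-A|\le C\sum_{i\ge j}\tilde e_{r_i}^{1/2}$.
\end{proof}

\section{Approximation by a nudged system}\label{SNud}

\subsection{A priori estimates}

We write $S=S_1$ and
\[
[g]=\sup_{0<|h|\le1}|h|^{-1/2}\|g(\cdot+h)-g\|_{L^\infty}.
\]
The constants in the next lemma depend neither on the period nor on $\Theta$.

\begin{Lem}\label{LNud}
There is $\delta_2>0$ such that the following holds. Let $y:\R^n\times[0,\Theta]\to\R^N$ be periodic in $x$ and continuous together with all its spatial derivatives. Suppose that $|Dy|\le\delta_2$ and $|D^2y|\le\delta'\le\delta_2$. Then there is a periodic map $v$, with $\partial_tv$ and $D^2v$ square integrable over a period cell times $(0,\Theta)$, such that
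\begin{equation}\label{nud}
\partial_tv-\dv DF(A+Dv)=S(y-Sv),\qquad v(0)=y(0).
\end{equation}
It satisfies $|Dv|\le\delta_0$ and $[Dv(t)]\le C\delta'$ for all $t$.
\end{Lem}

\begin{proof}
For $\delta\le\delta_0$ let $\pi$ be the nearest point projection onto $\overline B_\delta\subset\R^{Nn}$, and set
\[
\mathcal N(\xi)=DF(A+\pi\xi)-DF(A)-\mathcal B\pi\xi .
\]
Then $\mathcal N(0)=0$, and the Lipschitz constant $\omega$ of $\mathcal N$ tends to zero with $\delta$. The operator $\mathcal L=-\dv\mathcal BD+S^2$ has a smooth symmetric symbol $m(k)\ge c(1+|k|^2)I$.

Let $P_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley blocks, see \cite[Ch.~2]{BCD}. The rescaled symbols $4^{-j}m(2^jk)$ are uniformly positive and uniformly smooth on a fixed annulus for $j\ge1$, and on a fixed ball for $j=0$. Estimating the $L^1$-norms of the kernels gives
\[
\|e^{-t\mathcal L}P_jg\|_{L^\infty}\le Ce^{-c4^jt}\|P_jg\|_{L^\infty}.
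\]
Recall also that $[g]$ is comparable to $\|DP_0g\|_{L^\infty}+\sup_{j\ge1}2^{j/2}\|P_jg\|_{L^\infty}$, and that $\|g\|_{L^\infty}\le\|P_0g\|_{L^\infty}+C[g]$.

Starting from $v^0=0$, solve
\[
\partial_tv^{i+1}+\mathcal Lv^{i+1}=\dv\mathcal N(Dv^i)+Sy,\qquad v^{i+1}(0)=y(0).
\]
We apply Duhamel's formula and Bernstein's inequality to each $P_jDv^{i+1}$ and to $DP_0Dv^{i+1}$. With suprema taken over time, this gives
\[
[Dv^{i+1}]\le C\omega[Dv^i]+C\delta',\qquad\|P_0Dv^{i+1}\|_{L^\infty}\le C\omega\|Dv^i\|_{L^\infty}+C\delta_2 .
\]
Fix $\delta$ so that $\omega$ is small. Then $[Dv^i]\le C\delta'$ and $|Dv^i|\le C\delta_2$ for all $i$. For small $\omega$, the energy estimates on a period cell show that $Dv^i$ is a Cauchy sequence in $L^2$, and that $D^2v^i$ and $\partial_tv^i$ are bounded in $L^2$. If $C\delta_2\le\delta$, the limit solves \eqref{nud}.
\end{proof}

\subsection{Improvement of flatness}

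\begin{Lem}\label{LStep}
Let $A,s,b,\gamma,K$ be as in Theorem \ref{T2}. There are $\delta_3\in(0,\delta_0]$ and $\eps_0>0$ with the following property. Let $u$ be a solution satisfying \eqref{H1} on a cylinder $B\times(t_1,t_2)\Subset\Omega_T$ with $t_2-t_1\le1$, and define $J$ as in \eqref{H3}. Let $\eps\le\eps_0$ and $B_{\eps^{1-\gamma}+\eps}(x_1)\subset B$. Assume that
\[
|DS_\eps u-A|\le\delta_3,\qquad\eps|D^2S_\eps u|\le\delta\le\delta_3\qquad\text{in }B_{\eps^{1-\gamma}}(x_1)\times(t_1,t_2).
\]
Then for $\vartheta\in(0,1)$ and every $t<t_2$ with $|J\cap(t_1,t)|\ge\eps^{b/2}$,
\begin{align*}
\vartheta\eps|D^2S_{\vartheta\eps}u(x_1,t)|&\le C\vartheta^{1/2}\delta+C_\vartheta\eps^\gamma,\\
|DS_{\vartheta\eps}u(x_1,t)-DS_\eps u(x_1,t)|&\le C\delta+C_\vartheta\eps^\gamma .
\end{align*}
\end{Lem}

\begin{proof}
The system is invariant under parabolic rescaling. We set
\[
w(x,t)=\eps^{-1}u(x_1+\eps x,t_1+\eps^2t)-Ax,\qquad R=\eps^{-\gamma},\qquad\Theta=\eps^{-2}(t_2-t_1),
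\]
and keep the symbols $\sigma$ and $J$ for the rescaled objects. Thus $|DSw|\le\delta_3$ and $|D^2Sw|\le\delta$ on $B_R\times(0,\Theta)$. By the choice of $\eps_0$, the radius $R$ is as large as we need.

\textbf{Step 1: The comparison map.} Let $\zeta$ be a standard cut-off function between $B_{R/2}$ and $B_R$. Put
\[
y(x,t)=Sw(0,t)+\zeta(x)\big(Sw(x,t)-Sw(0,t)\big),
\]
and extend $y$ periodically from $(-2R,2R)^n$. Then $|Dy|\le C\delta_3$ and $|D^2y|\le C(\delta+\eps^\gamma)$. For small $\delta_3$ and $\eps_0$, Lemma \ref{LNud} provides a map $v$ with
\begin{equation}\label{vbound}
|Dv|\le\delta_0,\qquad[Dv(t)]\le C(\delta+\eps^\gamma).
\end{equation}
Set $z=w-v$, $\Xi=A+Dv$ and $q=\sigma-DF(\Xi)$. By \eqref{upper} and \eqref{nud},
\begin{equation}\label{zeq}
|q|\le C\min\{1,|\nabla z|\},\qquad\partial_tz=\dv q-S^2z\qquad\text{in }B_{R/2-1}\times(0,\Theta).
\end{equation}
Since $|DSz|\le C$, we have $|S^3z-Sz|\le C$. Applying $S$ to \eqref{zeq} therefore gives $|\partial_tSz+Sz|\le C$ in $B_{R/3}$. At time zero $Sz=y-Sy$ is bounded there. Hence
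\begin{equation}\label{Szb}
|Sz|\le C\qquad\text{in }B_{R/3}\times(0,\Theta).
\end{equation}

\textbf{Step 2: Weighted coercivity.} Let $H\ge1$ and $0<\mu\le1/(8H)$ be constants to be chosen, independent of $\eps$. Let $\eta$ be a cut-off function between $B_{R/8}$ and $B_{R/6}$ with $|D\eta|\le1$, and define
\[
\phi=\eta\exp\big(-\mu\sqrt{1+|x|^2}\big),\qquad\chi=e^{-\mu R/10}\mathbf 1_{B_{R/5}} .
\]
Distinguishing between $|x|\le R/9$ and $|x|>R/9$, we see that
\begin{equation}\label{weight}
|D\phi|\le\mu\phi+\chi,\qquad|\phi(x+h)-\phi(x)|\le2\mu|h|\phi(x)+\chi(x)\quad\text{for }|h|\le2H .
\end{equation}
We consider the following functions of time:
\begin{gather*}
W=\int\phi|z|^2dx,\qquad E=\int\phi\,V(Dz)+\int\phi|Sz|^2dx,\\
\mathcal R=e^{-\mu R/10}\Big(R^n+\int_{B_{R/4}}V(Dz)\Big).
\end{gather*}
By \eqref{moll} and \eqref{Szb}, the integrals of $V(Dz)$, $V(z-Sz)$ and $|Sz|^2$ against $\chi$ or $S\chi$ are at most $C\mathcal R$. By \eqref{moll} and \eqref{weight},
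\begin{equation}\label{high}
\int(\phi+S\phi)V(z-Sz)\,dx\le C\int\phi\,V(Dz)+C\mathcal R .
\end{equation}
Apply \eqref{gar} on $B_{2H}(x)$, multiply by $H^{-n}\phi(x)$ and integrate in $x$. In view of \eqref{weight},
\[
\int\phi\,V(Dz)\le C\int\phi\,G_\Xi(Dz)+C\int\phi\,V(z/H)\,dx+C\mathcal R,
\]
with $C$ independent of $H$. Now $V(z/H)\le\frac2HV(z-Sz)+|Sz|^2$. We fix $H$ so large that \eqref{high} allows us to absorb the first of these terms, and obtain
\begin{equation}\label{coer}
E\le C\int\phi\,G_\Xi(Dz)+C\int\phi|Sz|^2dx+C\mathcal R .
\end{equation}

\textbf{Step 3: The energy inequality.} By \eqref{zeq}, \eqref{pair} and \eqref{mono}, for almost every $t$,
\[
\frac12W'+\int\phi\,G_\Xi(Dz)+\int S(\phi z)\cdot Sz\,dx\le\int|D\phi||q||z|\,dx .
\]
From \eqref{young} and \eqref{zeq} we get $|q||z|\le C(V(\nabla z)+V(z-Sz)+|Sz|^2)$. So the right-hand side is at most $C\mu E+C\mathcal R$.

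For the feedback term, \eqref{weight} gives $|S(\phi z)-\phi Sz|\le(2\mu\phi+\chi)S(|z|)$. By \eqref{young} and \eqref{Szb},
\[
|Sz|\,S(|z|)\le C|Sz|^2+CS\big(|Sz|^2+V(z-Sz)\big).
\]
Using \eqref{high}, we infer
\[
\int S(\phi z)\cdot Sz\,dx\ge\int\phi|Sz|^2dx-C\mu E-C\mathcal R .
\]
Together with \eqref{coer}, and for a fixed small $\mu$, these estimates give
\begin{equation}\label{ode}
W'+cE\le C\mathcal R .
\end{equation}

\textbf{Step 4: Exponential decay.} Let $t\in J$, $x\in B_{R/5}$ and $B'=B_1(x)$. Then
\[
1+\|z-(z)_{B'}\|_{L^s(B')}\le CM,\qquad M:=K\eps^{-1-n/s}=K\eps^{b-2}.
\]
Since $|\xi|^2\le C(1+|\xi|)V(\xi)$, H\"older's inequality and \eqref{poin} yield
\[
\int_{B'}|z-(z)_{B'}|^2\le CM\int_{B'}V(Dz).
\]
Moreover $|(z)_{B'}-Sz(x)|\le C\|z-(z)_{B'}\|_{L^2(B')}$, and hence
\[
\int_{B'}|z|^2\le CM\int_{B'}V(Dz)+C|Sz(x)|^2 .
\]
We multiply by $(\phi+\chi)(x)$ and integrate. By \eqref{weight}, $W\le CM(E+\mathcal R)$ for almost every $t\in J$. Thus \eqref{ode} becomes
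\[
W'+\frac cM\mathbf 1_JW\le C\mathcal R .
\]
By \eqref{H1}, $W(0)\le CK\eps^{-n-2}$ and $\int_0^\Theta\mathcal R\,dt\le CK\eps^{-n-2}e^{-\mu R/10}$. At the times considered in the lemma we have $|J\cap(0,t)|\ge\eps^{b/2-2}$ in the rescaled variables. Therefore
\[
W(t)\le CK\eps^{-n-2}\Big(\exp\big(-c\eps^{-b/2}/K\big)+\exp\big(-\mu\eps^{-\gamma}/10\big)\Big)\le\eps^2
\]
if $\eps_0$ is small. So $\|w(t)-v(t)\|_{L^2(B_1)}\le C\eps$, and consequently
\begin{align*}
\vartheta|D^2S_\vartheta w(0,t)|&\le C\vartheta^{1/2}[Dv(t)]+C_\vartheta\eps,\\
|DS_\vartheta w(0,t)-DSw(0,t)|&\le2[Dv(t)]+C_\vartheta\eps .
\end{align*}
The lemma follows from \eqref{vbound}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Fix $\vartheta\le\frac1{16}$ with $C\vartheta^{1/2}\le\frac12$, where $C$ is the constant of Lemma \ref{LStep}. Let
\[
\eps_k=\vartheta^k\eps,\qquad R_k=2\eps^{1-\gamma}-\sum_{i<k}\eps_i^{1-\gamma}\ge\tfrac23\eps^{1-\gamma}.
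\]
For small $\eps_*$ we have $\sum_k\eps_k^{b/2}\le\eps^{b/3}$. By \eqref{H3} there are times $t_1=t^{(0)}<t^{(1)}<\dots\le t_*$ with $|J\cap(t^{(k)},t^{(k+1)})|=\eps_k^{b/2}$. On $Q^k=B_{R_k}(x_0)\times(t^{(k)},t_2)$ define
\[
a_k=\sup_{Q^k}|DS_{\eps_k}u-A|,\qquad d_k=\sup_{Q^k}\eps_k|D^2S_{\eps_k}u| .
\]
As long as $a_k,d_k\le\delta_3$, Lemma \ref{LStep} applies at every $x_1\in B_{R_{k+1}}(x_0)$ and gives
\[
d_{k+1}\le\tfrac12d_k+C\eps_k^\gamma,\qquad\sup_{Q^{k+1}}|DS_{\eps_{k+1}}u-DS_{\eps_k}u|\le C(d_k+\eps_k^\gamma).
\]
By induction, $a_k+\sum_{i\le k}d_i\le C\delta_*+C_\gamma\eps_*^\gamma\le\delta_3$ for all $k$, provided $\delta_*$ and $\eps_*$ are small.

Hence $d_k$ decays geometrically, and $DS_{\eps_k}u$ converges at a geometric rate, uniformly on $B_{\eps^{1-\gamma}/2}(x_0)\times(t_*,t_2)$. The limit is $Du$, and it takes its values in $\overline B_{\delta_3}(A)\subset\U$. By \eqref{lip} and the bound on $d_k$, the map $DS_{\eps_k}u$ is Lipschitz in $(x,t)$ with constant $C\eps_k^{-2}$. It follows that $Du$ is H\"older continuous. \qed

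\section{Flatness on long cylinders}\label{SFlat}

In this section $u$ is a solution with $u(t)\in L^s_\loc$ for almost every $t$, where $\max\{n,2\}<s<\infty$, and $b=1-\frac ns$. We write $e_r(t)$ and $g_r(t)$ for the quantities \eqref{defe} associated with $u(t)$, the point $x_0$ and the matrix $A=\nabla u(x_0,t_0)$. All balls are centered at $x_0$, and constants may now depend on $u$ and $(x_0,t_0)$.

\subsection{Properties of almost every point}

\begin{Lem}\label{LSp}
For almost every $t_0$ and almost every $x_0$ with $A=\nabla u(x_0,t_0)\in\U$, there is $\kappa\in(0,\frac1{20}]$ such that $e_r(t_0)\le r^{10\kappa}$ for all small $r$.
\end{Lem}

\begin{proof}
Fix an admissible time $t_0$ with $u(t_0)\in L^s_\loc$ and omit it from the notation. By Jensen's inequality, the function
\[
\Upsilon_r=S_r(F(Du))+F^*(\sigma)-\sigma\cdot DS_ru
\]
is nonnegative. For a test function $\phi\ge0$, \eqref{fenchel} and \eqref{pair} give
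\[
\int\phi\,\Upsilon_r\,dx=\int(S_r\phi-\phi)F(Du)+\langle(\sigma,D(u-S_ru)),\phi\rangle\le Cr+C\|u-S_ru\|_{L^2(\operatorname{spt}\phi)} .
\]
Locally $u-S_ru$ is $O(r)$ in $L^1$ and bounded in $L^s$. By interpolation, the right-hand side is $O(r^{2\kappa_0})$ for some $\kappa_0>0$. Thus $\sum_k2^{k\kappa_0}\Upsilon_{2^{-k}}$, summed over large $k$, is finite almost everywhere.

If $\nabla u(x_0)=A\in\U$ and $\sigma(x_0)=DF(A)$, then $\Upsilon_r(x_0)=g_r$. Since $g_r\le Cg_{r'}$ for $r'/4\le r\le r'/2$, we obtain $g_r=O(r^{\kappa_0})$ at almost every such point. Also $e_r\to0$ almost everywhere, by the differentiation theorem for measures. Now apply Lemma \ref{LDec}(ii).
\end{proof}

Next let $\mathcal K\subset\U$ be a closed ball, and put
\[
\Delta(x,t,t')=\mathbf 1_{\mathcal K}(\nabla u(x,t))\,|\sigma(x,t')-\sigma(x,t)|^2 .
\]
We localize to a cylinder compactly contained in $\Omega_T$. For a small $h_0\le\frac12$ we define
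\[
\Lambda(x,t)=\int_0^{h_0}\frac{\Delta(x,t,t+h)}{h^2\log^2h}\,dh .
\]

\begin{Lem}\label{LTi}
For almost every $t_0$ and almost every $x_0$ there is a constant $C$ such that, for all small $r$ and $d$,
\begin{equation}\label{max}
\fint_{B_r}\Lambda(\cdot,t_0)\,dx\le C,\qquad\int_{t_0}^{t_0+d}\fint_{B_r}\big(|f|^2+\Lambda\big)\,dx\,dt\le Cd^{1/2}.
\end{equation}
\end{Lem}

\begin{proof}
For $\Xi\in\mathcal K$ we have $G_\Xi(\xi)\le C|\xi|^2$. Hence, for every $\tau$,
\[
F(\Xi)+F^*(\tau)-\tau\cdot\Xi=\sup_\xi\big[(\tau-DF(\Xi))\cdot\xi-G_\Xi(\xi)\big]\ge c|\tau-DF(\Xi)|^2 .
\]
Let $t,t'$ be admissible. We apply Lemma \ref{LFen} to the pairs $(u(t),\sigma(t'))$ and $(u(t'),\sigma(t))$, add the results, and use \eqref{fenchel} at both times. For a test function $\phi\ge0$ this gives
\begin{align*}
c\int\phi\,\Delta(\cdot,t,t')\,dx&\le\big\langle\big(\sigma(t')-\sigma(t),D(u(t')-u(t))\big),\phi\big\rangle\\
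&\le C\big(1+\|f(t)\|_{L^2}+\|f(t')\|_{L^2}\big)\|u(t')-u(t)\|_{L^2},
\end{align*}
where the norms are taken on $\operatorname{spt}\phi$. With $t'=t+h$, the integral of the right-hand side in $t$ is at most $Ch$. Thus $\Lambda\in L^1_\loc$.

Consequently, for almost every $t_0$, the function
\[
x\mapsto\Lambda(x,t_0)+\int_0^{h_0}h^{-1/2}\big(|f|^2+\Lambda\big)(x,t_0+h)\,dh
\]
is locally integrable. At each of its Lebesgue points we have \eqref{max}.
\end{proof}

\subsection{The chain argument}

\begin{Lem}\label{LFlat}
For almost every $t_0$ and almost every $x_0$ with $A=\nabla u(x_0,t_0)\in\U$, there is $\gamma\in(0,\frac12]$ such that, with $\eps=d^{4/b}$,
\[
\lim_{d\downarrow0}\ \sup_{B_{2\eps^{1-\gamma}}\times(t_0+d/2,\,t_0+d)}\big(|DS_\eps u-A|+\eps|D^2S_\eps u|\big)=0 .
\]
\end{Lem}

\begin{proof}
The set $\U$ is covered by the interiors of countably many closed balls $\mathcal K\subset\U$. We may therefore assume that $A$ is interior to $\mathcal K$, that $t_0$ is admissible, and that the conclusions of Lemmas \ref{LSp} and \ref{LTi} hold. Put
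\[
\gamma=\frac{\kappa b}{4n},\qquad\ell=\log\frac1d,\qquad r_j=\theta^jd^{1/2}\quad(j\ge-1).
\]
Let $j_*$ be the last index with $r_{j_*}\ge3\eps^{1-\gamma}$, and let $m$ be the first integer with $4^{-m}\le\eps^3$. Then $j_*+m\le C\ell$. Fix $t^*\in(t_0+\frac d2,t_0+d)$. The number $d$ is assumed to be small, and no constant below depends on $t^*$ or $d$.

\textbf{Step 1: Choice of the chain.} For $1\le k\le m$ let
\[
h_k=4^{-k}(t^*-t_0),\qquad I_k=(t^*-2h_k,t^*-h_k).
\]
If $t_k\in I_k$ for all these $k$, then $2h_k\le t_k-t_{k-1}\le7h_k$. Consider
\[
Y(t_1,\dots,t_m)=\sum_{j=-1}^{j_*}\sum_{k=1}^m\fint_{B_{r_j}}\Big(h_k|f(t_k)|^2+\Delta(\cdot,t_{k-1},t_k)\Big)dx .
\]
Note that $|\log h_k|\le C\ell$. For $k\ge2$, the mean of $\Delta(x,t_{k-1},t_k)$ over $I_{k-1}\times I_k$ is therefore at most $C\ell^2\int_{I_{k-1}}\Lambda(x,t)\,dt$. For $k=1$, its mean over $I_1$ is at most $C\ell^2d\,\Lambda(x,t_0)$. By \eqref{max}, the mean of $Y$ over $I_1\times\dots\times I_m$ is at most $C\ell^3d^{1/2}$. We fix admissible times $t_k\in I_k$ with
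\begin{equation}\label{Y}
Y\le d^{1/3}.
\end{equation}

\textbf{Step 2: Energy increments.} Write $u_k=u(t_k)$ and $\tau_k=\sigma(t_k)-DF(A)$. Let $r$ be one of the radii $r_j$, $-1\le j\le j_*$, and put $\varphi_k=u_k-u_{k-1}-(u_k-u_{k-1})_{B_r}$. By \eqref{max},
\begin{equation}\label{incr}
\fint_{B_r}|u_k-u_{k-1}|^2dx\le Ch_kd^{1/2}.
\end{equation}
We use \eqref{fenchel} at time $t_k$ and Lemma \ref{LFen} for the pair $(u_{k-1},\sigma(t_k))$. They give
\[
g_r(t_k)-g_r(t_{k-1})\le\langle(\tau_k,D\varphi_k),\rho_r\rangle .
\]
By \eqref{Y} and \eqref{incr}, $\fint_{B_r}|f(t_k)||\varphi_k|\,dx\le Cd^{1/3}$. Hence \eqref{pair} yields
\begin{equation}\label{chain}
g_r(t_k)-g_r(t_{k-1})\le Cd^{1/3}+C\fint_{B_r}|\tau_k|\frac{|\varphi_k|}r\,dx .
\end{equation}

\textbf{Step 3: The largest scale.} Recall that $5\kappa\le\frac14$ and that
\[
g_r(t_0)+e_r(t_0)\le Cd^{5\kappa}\qquad\text{for }r\le r_{-1}.
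\]
For $r=r_{-1}$, the right-hand side of \eqref{chain} is at most $Cd^{1/4}$ by \eqref{incr}. So $g_{r_{-1}}(t_k)\le C\ell d^{5\kappa}$ for all $k$. Apply \eqref{gar} on $B_{2r_0}$, with $\Xi=A$, to the map $u_k-Ax-(u(t_0)-Ax)_{B_{2r_0}}$. By \eqref{poin} and \eqref{max},
\begin{equation}\label{start}
e_{r_0}(t_k)\le Cg_{r_{-1}}(t_k)+Ce_{2r_0}(t_0)+\frac C{r_0}\fint_{B_{2r_0}}|u_k-u(t_0)|\,dx\le C\ell d^{5\kappa}.
\end{equation}

\textbf{Step 4: Induction over the scales.} We claim that
\begin{equation}\label{claim}
\max_{0\le k\le m}e_{r_j}(t_k)\le d^{4\kappa}\qquad\text{for }0\le j\le j_* .
\end{equation}
For $j=0$ this follows from \eqref{start}. Suppose that it holds for some $r=r_j$. Then \eqref{poin} and \eqref{upper} give, with $\Phi_k=V(\varphi_k/r)$,
\[
\Big(\fint_{B_r}\Phi_k^{s'}dx\Big)^{1/s'}\le Cd^{4\kappa},\qquad\fint_{B_r}|\tau_k|^sdx\le C\fint_{B_r}|\tau_k|^2dx\le Cd^{4\kappa}.
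\]
Let $Z$ be the set of points of $B_r$ at which $\nabla u_k\notin\mathcal K$ for some $k$. Since $A$ is interior to $\mathcal K$, we have $|Z|\le C\ell d^{4\kappa}|B_r|$. Outside $Z$,
\[
|\tau_k|\le|\tau_0|+\sum_{i\le k}\Delta(\cdot,t_{i-1},t_i)^{1/2}.
\]
By \eqref{Y}, this gives the better bound
\[
\fint_{B_r}\mathbf 1_{B_r\setminus Z}|\tau_k|^2dx\le Ce_r(t_0)+2mY\le C\ell d^{5\kappa}.
\]
Now $|\varphi_k|/r\le C(\Phi_k^{1/2}+\Phi_k)$, and H\"older's inequality shows that
\begin{align*}
\fint_{B_r}\mathbf 1_{B_r\setminus Z}|\tau_k|\Phi_k^{1/2}dx&\le C\ell\,d^{9\kappa/2},\\
\fint_{B_r}\mathbf 1_Z|\tau_k|\Phi_k^{1/2}dx&\le C\big(\ell d^{4\kappa}\big)^{\frac12+\frac1{2s}}d^{2\kappa}\le C\ell\,d^{4\kappa+2\kappa/s},\\
\fint_{B_r}|\tau_k|\Phi_k\,dx&\le Cd^{4\kappa+4\kappa/s}.
\end{align*}
We insert these bounds in \eqref{chain} and sum over $k$. Since $s>2$, we obtain
\[
\max_kg_{r_j}(t_k)\le C\ell^2d^{4\kappa+\kappa/s}.
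\]
If \eqref{claim} holds for all $j<i$, where $i\le j_*$, then Lemma \ref{LDec}(i) and \eqref{start} therefore give
\[
e_{r_i}(t_k)^{1/2}\le C\ell^2d^{2\kappa+\kappa/(2s)}\le d^{2\kappa}.
\]
The constant does not depend on $i$, so \eqref{claim} follows by induction.

\textbf{Step 5: Conclusion.} By \eqref{claim} with $j=j_*$ and $k=m$, we have on $B_{2\eps^{1-\gamma}}$
\[
|DS_\eps u_m-A|+\eps|D^2S_\eps u_m|\le C\eps^{-n}|Du_m-A|(B_{r_{j_*}})\le C\eps^{-n\gamma}d^{2\kappa}=Cd^\kappa .
\]
Since $t^*-t_m\le2\eps^3$, \eqref{lip} shows that replacing $t_m$ by $t^*$ changes the left-hand side by at most $C\eps$.
\end{proof}

\section{Partial gradient regularity}\label{SFin}

\subsection{Proof of Theorem \ref{T1}}

We first check that in every dimension $u(t)\in L^s_\loc$ for almost every $t$, with some finite $s>\max\{n,2\}$. For $n\ge3$ this is the hypothesis, and for $n=1$ it holds because $BV_\loc\subset L^\infty_\loc$.

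Let $n=2$ and let $t$ be admissible. By \eqref{fenchel}, $(\sigma,Du)\ge\nu|Du|-2L$. Test this with a cut-off function $\eta$ between $B_r$ and $B_{2r}$. Sobolev's inequality gives
\[
\|\eta u\|_{L^2}\le C|D(\eta u)|(B_{2r})\le C\|f\|_{L^2(B_{2r})}\|\eta u\|_{L^2}+\frac Cr\int_{B_{2r}}|u|\,dx+Cr^2 .
\]
For small $r$ the first term can be absorbed, so that
\[
\Big(\fint_{B_r}|u|^2dx\Big)^{1/2}\le C\fint_{B_{2r}}(|u|+1)\,dx
\]
with $C=C(N,\nu,L)$. Gehring's lemma \cite[Ch.~6]{Gi} yields $u(t)\in L^s_\loc$ with $s>2$ independent of $t$.

Now fix a ball $B_*\Subset\Omega$. Almost every $t_0$ is a density point of $\{t:\|u(t)\|_{L^s(B_*)}\le K\}$ for some integer $K$. Let $t_0$ be such a time and $x_0\in B_*$, and suppose that Lemma \ref{LFlat} applies at $(x_0,t_0)$. For small $d$ we use Theorem \ref{T2} with
\[
\eps=d^{4/b},\qquad t_1=t_0+\tfrac12d,\qquad t_*=t_0+\tfrac34d,\qquad t_2=t_0+d .
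\]
Condition \eqref{H1} holds after increasing $K$ independently of $d$. Condition \eqref{H2} is Lemma \ref{LFlat}. Condition \eqref{H3} holds because $|J\cap(t_1,t_*)|\ge d/8\ge\eps^{b/3}$. Since $d$ is an arbitrary small number, we conclude that
\begin{equation}\label{seg}
\{x_0\}\times(t_0,t_0+d_0)\subset Q_0\qquad\text{for some }d_0>0 .
\end{equation}
Thus \eqref{seg} holds at almost every point with $\nabla u\in\U$. On the other hand, the points outside $Q_0$ that satisfy \eqref{seg} form a Borel set which meets every line $\{x=x_0\}$ in a countable set. By Fubini's theorem this set has measure zero. \qed

\subsection{Proof of Theorem \ref{T3}}

We use two standard facts. First, $u$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$ with values in $L^2$. The energy $\mathcal F(u(t))$ is finite and non-increasing for $t>0$, and $-f(t)\in\partial\mathcal F(u(t))$ for almost every $t$, see \cite{Br}. Second, by area-strict approximation and Reshetnyak's continuity theorem \cite{AFP}, every $v\in BV\cap L^2$ is the $L^2$-limit of maps $v_i\in C^\infty(\overline\Omega)$ with $\mathcal F(v_i)\to\mathcal F(v)$.

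(a) Let $I\Subset(0,\infty)$ be an interval. For all $v\in C^\infty(\overline\Omega\times\overline I)$ we have
\[
\int_I\int_\Omega\big(F(Dv)+f\cdot v\big)\,dx\,dt\ge m:=\int_I\Big(\mathcal F(u)+\int_\Omega f\cdot u\,dx\Big)dt .
\]
The functional $\xi\mapsto\iint F(\xi)$ is continuous on $L^1$. The Fenchel--Rockafellar theorem \cite[Ch.~III]{ET} therefore provides $\sigma\in L^\infty$ with $\iint(\sigma\cdot Dv+f\cdot v)=0$ for all such $v$, and $-\iint F^*(\sigma)\ge m$. In particular $f=\dv\sigma$, and the function
\[
\beta(t)=\mathcal F(u)+\int_\Omega\big(F^*(\sigma)+f\cdot u\big)\,dx
\]
satisfies $\int_I\beta\,dt\le0$.

For almost every $t$, let $\mu_t=F(Du)+F^*(\sigma)-(\sigma,Du)$, which is nonnegative by Lemma \ref{LFen}, and approximate $u(t)$ by maps $v_i$ as above. For test functions $0\le\phi\le1$, lower semicontinuity and the Fenchel--Young inequality give
\[
\langle\mu_t,\phi\rangle\le\liminf_{i\to\infty}\int_\Omega\big(F(Dv_i)+F^*(\sigma)-\sigma\cdot Dv_i\big)\,dx=\beta(t).
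\]
Hence $\beta=0$ and $\mu_t=0$ for almost every $t\in I$, which is \eqref{fenchel}. It remains to exhaust $(0,\infty)$ by disjoint intervals $I$.

(b) Let $\psi\in C^2(\R^N)$ be convex with bounded Hessian. For small $\lambda>0$ we have $0\le I-\lambda D^2\psi\le I$. The chain rule gives $\mathcal F(v-\lambda D\psi(v))\le\mathcal F(v)$ for smooth $v$, and by approximation the same holds for $v=u(t)$. The subdifferential inequality then yields
\[
\frac d{dt}\int_\Omega\psi(u)\,dx=\int_\Omega f\cdot D\psi(u)\,dx\le0 .
\]
Now let $\psi$ increase to $|\cdot|^s$.

(c) Let $\{x_k\}$ be dense in $\Omega$ and set
\[
u_0(x)=e_1\sum_{k\ge1}2^{-k}\,\frac{\log\big(e+|x-x_k|^{-1}\big)}{|x-x_k|}.
\]
Then $u_0\in L^s$ for every $s<n$, and in particular $u_0\in L^2$. By \eqref{lip}, for small $r$,
\[
e_1\cdot S_ru(x_k,t)\ge e_1\cdot S_ru_0(x_k)-\frac{Ct}r\ge\frac{2^{-k}\log(1/r)-Ct}r .
\]
The right-hand side tends to infinity as $r\downarrow0$. Hence $u(t)$ is unbounded near every $x_k$. \qed

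\begin{thebibliography}{99}
\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{ACM} F.~Andreu-Vaillo, V.~Caselles, J.~M.~Maz\'on, \emph{Parabolic quasilinear equations minimizing linear growth functionals}, Birkh\"auser, 2004.
\bibitem{An} G.~Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} 135 (1983).
\bibitem{AG} G.~Anzellotti, M.~Giaquinta, Convex functionals and partial regularity, \emph{Arch. Rational Mech. Anal.} 102 (1988).
\bibitem{AOT} A.~Azouani, E.~Olson, E.~S.~Titi, Continuous data assimilation using general interpolant observables, \emph{J. Nonlinear Sci.} 24 (2014).
\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.
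\bibitem{BDGL} V.~B\"ogelein, F.~Duzaar, U.~Gianazza, N.~Liao, Regularity theory for sub-critical $p$-parabolic systems with measurable coefficients, arXiv:2601.08466.
\bibitem{BDM} V.~B\"ogelein, F.~Duzaar, G.~Mingione, The regularity of general parabolic systems with degenerate diffusion, \emph{Mem. Amer. Math. Soc.} 221 (2013).
\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CRTW} Y.~Chen, M.~Rao, Y.~Tonegawa, T.~Wunderli, Partial regularity for a selective smoothing functional for image restoration in BV space, \emph{SIAM J. Math. Anal.} 37 (2005).
\bibitem{DB} E.~DiBenedetto, \emph{Degenerate parabolic equations}, Springer, 1993.
\bibitem{DGK} E.~DiBenedetto, U.~Gianazza, C.~Klaus, A necessary and sufficient condition for the continuity of local minima of parabolic variational integrals with linear growth, arXiv:1503.07928.
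\bibitem{DM} F.~Duzaar, G.~Mingione, Second order parabolic systems, optimal regularity, and singular sets of solutions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005).
\bibitem{DMS} F.~Duzaar, G.~Mingione, K.~Steffen, Parabolic systems with polynomial growth and regularity, \emph{Mem. Amer. Math. Soc.} 214 (2011).
\bibitem{ET} I.~Ekeland, R.~Temam, \emph{Convex analysis and variational problems}, North-Holland, 1976.
\bibitem{GLM} L.~Giacomelli, M.~\L asica, S.~Moll, Regular 1-harmonic flow, \emph{Calc. Var. Partial Differential Equations} 58 (2019).
\bibitem{Gi} E.~Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.
\bibitem{GK} F.~Gmeineder, J.~Kristensen, Partial regularity for BV minimizers, \emph{Arch. Ration. Mech. Anal.} 232 (2019).
\bibitem{GM} W.~G\'orny, J.~M.~Maz\'on, A duality-based approach to gradient flows of linear growth functionals, arXiv:2212.08725.
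\bibitem{HT} R.~Hardt, Y.~Tonegawa, Partial regularity for evolution problems with discontinuity, \emph{Manuscripta Math.} 90 (1996).
\bibitem{HZ} R.~Hardt, X.~Zhou, An evolution problem for linear growth functionals, \emph{Comm. Partial Differential Equations} 19 (1994).
\bibitem{ILR} C.~Irving, Z.~Li, B.~Rai\c t\u a, Partial regularity for $\mathcal A$-quasiconvex variational problems of linear growth, arXiv:2604.07538.
\bibitem{LT} A.~Lichnewsky, R.~Temam, Pseudosolutions of the time-dependent minimal surface problem, \emph{J. Differential Equations} 30 (1978).
\bibitem{MS} C.~Mooney, O.~Savin, Some singular minimizers in low dimensions in the calculus of variations, \emph{Arch. Ration. Mech. Anal.} 221 (2016).
\bibitem{Sch} C.~Scheven, Partial regularity for subquadratic parabolic systems by $\mathcal A$-caloric approximation, \emph{Rev. Mat. Iberoam.} 27 (2011).
\bibitem{St} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.
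\end{thebibliography}

\end{document}
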